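\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Opi}{\mathsf{Op}_\infty}
\newcommand{\RelOp}{\mathsf{RelOp}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fin}{\mathsf{Fin}_*}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Alg}{\underline{\mathsf{Alg}}}
\newcommand{\El}{\mathsf{El}}
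\newcommand{\el}{\mathsf{el}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\oti}{\otimes_\infty}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Strict models for the tensor product of $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the closed symmetric monoidal $\infty$-category of $\infty$-operads can be computed with discrete operads and the strict Boardman--Vogt tensor product, with no restriction on constants. First, Pratali's delocalization is multiplicative: a tensor product of operads of elements localizes to the tensor product of $\infty$-operads, and operads of algebras can be delocalized as well. Second, simplicial objects in discrete operads form a symmetric monoidal model category presenting $\infty$-operads. We also prove that relative operads themselves carry no such model structure.
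\end{abstract}

\keywords{Localization, $\infty$-operads, Boardman--Vogt tensor product, monoidal model categories.}

\maketitle
\tableofcontents

\section*{Introduction and main results}

\noindent By Joyal's delocalization theorem \cite{St}, every $\infty$-category is obtained from an ordinary category by inverting arrows. Barwick and Kan \cite{BK} showed that relative categories are in fact a model for $\infty$-categories. Both statements now have operadic versions. Pratali \cite{Pr} attaches to a dendroidal set $X$ a discrete operad $\El(X)$, its \emph{operad of elements}, whose colours are the trees mapping to $X$. Let $\RelOp$ be the category of discrete operads with marked unary operations, and let $L\colon\RelOp\to\Opi$ be the functor which inverts the marked operations.

\begin{theorem*}[Pratali \cite{Pr}; Arakawa--Carmona--Pratali \cite{ACP1}]
A normal dendroidal set $X$ is the localization of $\El(X)$ at the root preserving maps. The functor $L$ exhibits $\Opi$ as the localization of $\RelOp$ at the maps which $L$ inverts.
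\end{theorem*}

\noindent This describes $\Opi$ as a bare $\infty$-category. Higher algebra also relies on its closed symmetric monoidal structure. The internal hom $\Alg_{\mathcal P}(\mathcal Q)$ is the $\infty$-operad of algebras, and the tensor product $\mathcal P\oti\mathcal Q$ governs $\mathcal P$-algebras in $\mathcal Q$-algebras. The latter is modelled on the tensor product $\otimes$ of Boardman and Vogt \cite{BV}.

\noindent Strict models for this structure have been hard to find. The tensor product of dendroidal sets is not associative, and it satisfies the pushout-product axiom only under restrictions on stumps; see the erratum to \cite{CM1}, and \cite{HeM}. Lurie's preoperads form a monoidal model category, but their product is not symmetric \cite[\S2.2.5]{HA}. Hinich and Moerdijk \cite{HM} and Barkan and Steinebrunner \cite{BS} study the symmetric monoidal structure at the level of $\infty$-categories. A general theorem of Nikolaus and Sagave \cite{NS} provides some symmetric monoidal model category, but its objects are not operads.

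\noindent For simplicially enriched operads, the strict product gives the wrong answer even on cofibrant objects. Let $P$ be freely generated by two constants of one colour. Then $P\otimes P$ has a single constant, since interchanging constants are equal. On the other hand, a $P$-algebra in $P$-algebras in spaces is a space under $\ast\sqcup_{S^0}\ast$, so $P\oti P$ has a circle of constants. Fiedorowicz and Vogt \cite[\S1]{FV} had already pointed out the problem of relating the two products. We address the following form of it.

\begin{center}
\emph{\textbf{Question.} Is there a model of all $\infty$-operads by strict operads in which the tensor product is the one of Boardman and Vogt, and the internal hom is the strict operad of algebras?}
\end{center}

\noindent We give two positive answers. In the first the operads are discrete, and the homotopy theory is carried by the marking. In the second the colours are allowed to form a simplicial set.

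\subsection*{Main results}

\noindent We call an operad \emph{arboreal} if it is a retract of a lax colimit of tensor products of trees (Definition \ref{def:arb}). Trees, categories and operads of elements are arboreal, and so are their tensor products. We write $\cO X$ for the $\infty$-operad presented by a dendroidal set $X$, and we mark the root preserving maps of $\El(X)$.

\begin{mainthm}[Theorems \ref{thm:main} and \ref{thm:closed}]\label{A}\leavevmode
\begin{enumerate}
\item For all dendroidal sets $X_1,\dots,X_d$ there is a natural equivalence
$$L\big(\El(X_1)\otimes\dots\otimes\El(X_d)\big)\simeq\cO X_1\oti\dots\oti\cO X_d.$$
\item The functor $L$ exhibits $(\Opi,\oti)$ as the symmetric monoidal localization of the ordinary category of arboreal relative operads, with the Boardman--Vogt tensor product.
\item Let $\cY$ be an $\infty$-operad and $\kappa$ an uncountable regular cardinal. There is a discrete relative operad $R$ with $LR\simeq\cY$ such that, for every dendroidal set $X$ with fewer than $\kappa$ elements, the discrete operad of locally constant $\El(X)$-algebras in $R$ localizes to $\Alg_{\cO X}(\cY)$.
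\end{enumerate}
\end{mainthm}

\noindent The case $d=1$ of (1) is Pratali's theorem, and (2) is the monoidal form of the theorem of \cite{ACP1}. Part (3) carries the description of algebras in \cite[\S4]{Pr} from spaces to arbitrary targets, and from $\infty$-categories of algebras to $\infty$-operads of algebras.

\begin{mainthm}[Theorem \ref{thm:model}]\label{B}
The category $\sOp$ of simplicial objects in discrete operads, with the degreewise Boardman--Vogt tensor product, is a left proper, combinatorial, simplicial, symmetric monoidal model category whose underlying symmetric monoidal $\infty$-category is $(\Opi,\oti)$. The dendroidal nerve creates its weak equivalences and is a right Quillen equivalence.
\end{mainthm}

\noindent To our knowledge, this is the first symmetric monoidal model category of $\infty$-operads whose objects are operads. One cannot merge the two theorems.

\begin{mainthm}[Theorem \ref{thm:nogo}]\label{C}
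No model structure on $\RelOp$ whose weak equivalences are the maps inverted by $L$ satisfies the pushout-product axiom.
\end{mainthm}

\noindent Theorems \ref{A} and \ref{B} rest on Theorem \ref{thm:arb}, which says that the two tensor products agree on arboreal operads. For trees this underlies the comparison of Hinich and Moerdijk \cite[\S5]{HM}, who use shuffles. We include a direct proof, by a collapsing scheme in the style of Brown \cite{Br}; a related resolution for free operads is due to Bremner and Dotsenko \cite{BD}. The new step is that the agreement survives lax colimits, which serve here as an operadic version of Thomason's homotopy colimit \cite{Th}. For Theorem \ref{B} we use the transfer method of Horel \cite{Ho}. Caviglia and Horel \cite{CH} used it to obtain a model structure on $\sOp$ built from trees alone; we enlarge the cofibrations so as to make the structure monoidal.

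\section{Preliminaries}

\subsection{Discrete operads}

\noindent An \emph{operad} is a small coloured symmetric operad in sets. Categories are the operads having only unary operations, and $\eta$ is the terminal category. An operad $P$ is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on $\bigsqcup_{c_1,\dots,c_n}P(c_1,\dots,c_n;c)$ for all $n$ and $c$. An operad which maps to a $\Sigma$-free one is $\Sigma$-free.

\noindent The category $\Op$ of operads is closed symmetric monoidal under $\otimes$, with unit $\eta$. An algebra over $P\otimes Q$ is a $P$-algebra in $Q$-algebras. The colours of the internal hom $[P,Q]$ are the maps $P\to Q$, and its unary operations are the natural transformations. Thus $\Op$ is a $2$-category, and $\otimes$ is a left $2$-adjoint in each variable.

\noindent Trees form a full subcategory $\Omega\subset\Op$. We take the edges of all trees from a fixed countable set, so that $\Omega$ is small and closed under subtrees. The edges of $T$ form a poset $E(T)$ whose maximum is the root $r_T$. A vertex $v$ has an output $\out(v)$ and a possibly empty set of inputs $\inp(v)$. The dendroidal nerve is $N_dP=\Op(-,P)|_\Omega$.

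\subsection{$\infty$-operads}

\noindent We write $\cS$ for spaces, $\PSh$ for presheaves of spaces, and $|H|$ for the classifying space of a category. The category of operators $P^\otimes\to\Fin$ of an operad defines an $\infty$-operad $\ell P$. We use the following facts.

\begin{enumerate}[label=(O\arabic*)]
\item $\Opi$ is closed symmetric monoidal. Maps out of $\mathcal P_1\oti\dots\oti\mathcal P_d$ classify the functors out of $\prod\mathcal P_i^\otimes$ which cover the smash product and preserve inert maps \cite[\S2.2.5]{HA}. A map of operads $P_1\otimes\dots\otimes P_d\to Q$ gives such a functor, compatibly with composition and permutations. So $\ell$ is lax symmetric monoidal, with structure maps
$$\theta\colon\ell P_1\oti\dots\oti\ell P_d\longrightarrow\ell(P_1\otimes\dots\otimes P_d).$$
\item The functor $\delta\colon\Opi\to\PSh(\Omega)$, $(\delta\mathcal P)_T=\Map(\ell T,\mathcal P)$, is an equivalence onto complete dendroidal Segal spaces \cite{HM}. Its left adjoint is $\cO X=\colim_{T\to X}\ell T$. On normal dendroidal sets, $\cO$ gives the $\infty$-operad presented in the operadic model structure \cite{CM2}. For every operad $P$ the map $\cO N_dP\to\ell P$ is an equivalence, because $N_dP\to\delta\ell P$ is a fully faithful and essentially surjective map of dendroidal Segal spaces, hence a completion \cite{CM2}.
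\item A map of $\infty$-operads is an equivalence if it is essentially surjective on colours and induces an equivalence between the $\infty$-categories of algebras in $\cS$ \cite[\S4]{HM}.
\end{enumerate}

\subsection{Relative operads}

\noindent A \emph{relative operad} is an operad with a subcategory of \emph{marked} unary operations containing all isomorphisms. (Adding the isomorphisms to a marking does not change the localization, so this convention is harmless.) We suppress the marking from the notation. Trees carry the minimal marking, and $H^\sharp$ is a category $H$ with all arrows marked. A map inverted by $L$ is a \emph{local equivalence}.

\noindent We mark $P\otimes Q$ by the subcategory generated by the isomorphisms and the marked operations of the two factors. This makes $\RelOp$ closed symmetric monoidal. Its internal hom $[P,R]$ is the full suboperad on the maps which preserve the markings, and a natural transformation is marked if its components are. Let $\mathsf H(P,R)$ be the category of these maps and marked transformations. A functor $H\to\mathsf H(P,R)$ is the same as a map $H^\sharp\otimes P\to R$.

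\noindent Relative $\infty$-operads have the analogous closed structure \cite[\S1.2]{ACP2}. The minimally marked ones form a reflective subcategory. It is stable under internal homs into its objects, since a transformation with invertible components is invertible. Hence localization is symmetric monoidal \cite[2.2.1.9]{HA}. Consequently $L\colon\RelOp\to\Opi$ is lax symmetric monoidal, and its structure maps are obtained by localizing $\theta$. In particular, they are equivalences whenever $\theta$ is.

\noindent Applying $L$ to the evaluation map $\mathsf H(P,R)^\sharp\otimes P\to R$ gives, by adjunction, a natural map
$$\nu\colon|\mathsf H(P,R)|\longrightarrow\Map(LP,LR).$$
So maps joined by a marked transformation become homotopic under $L$. We will use two theorems of Arakawa, Carmona and Pratali.

\begin{enumerate}[label=(R\arabic*)]
\item $L$ exhibits $\Opi$ as the localization of $\RelOp$ at the local equivalences \cite[Theorem A]{ACP1}.
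\item For every $R$, the functor $\cO$ sends the map of dendroidal spaces $\nu\colon|\mathsf H(-,R)|\to\delta LR$ to an equivalence \cite[main theorem]{ACP2}.
\end{enumerate}

\subsection{Sketches}

\noindent We compare operads through their algebras in spaces, using the following language.

\begin{deff}
A \emph{sketch} is a small category $J$ with a collection of finite discrete cones $(j\to j_a)_a$ and a set $C$ of objects, called colours. A \emph{model} is a functor $J\to\cS$ sending the cones to product cones. We require the evaluation functor $\Mod(J)\to\cS^C$ to be conservative.
\end{deff}

\noindent Models are closed under limits and sifted colimits in $\Fun(J,\cS)$, and evaluation has a left adjoint, the \emph{free model} functor. We call $J$ \emph{aspherical} if the free model on every finite $C$-coloured set takes values in sets. By filtered colimits, the same then holds for infinite sets.

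\noindent A \emph{map} of sketches is a functor which preserves colours and along which models restrict to models. It is a \emph{Morita equivalence} if it is bijective on colours and restriction of models is an equivalence. Morita equivalent sketches are aspherical together. The \emph{product} $J\times J'$ has pairs of colours as colours, and the cones of each variable separately.

\begin{lemma}\label{lem:sketch}\leavevmode
\begin{enumerate}
\item Morita equivalences are stable under finite products.
\item A map of aspherical sketches is a Morita equivalence if it is bijective on colours and induces an equivalence on set-valued models.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Mod(J\times J')$ consists of the functors $J'\to\Mod(J)$ sending the cones of $J'$ to product cones. For (2), the free models on a finite set are on both sides the free set-valued models, so they correspond under restriction. Finite sets generate $\cS^C$ under sifted colimits, so all free models correspond. Both evaluation functors are conservative and preserve sifted colimits, and \cite[4.7.3.16]{HA} applies.
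\end{proof}

\noindent For an operad $P$, the category $P^\otimes$ is a sketch, whose cones are the inert maps from a tuple to its entries. Its models are the $\ell P$-algebras in $\cS$ \cite[2.4.2.5]{HA}. It is aspherical when $P$ is $\Sigma$-free, since the homotopy orbits in the formula for free algebras \cite[\S3.1.3]{HA} are then sets. The pointwise tensor product on algebras in $\cS$ is cartesian \cite[\S3.2.4]{HA}. Iterating, we see that the models of $\prod P_i^\otimes$ are the algebras in $\cS$ over $\ell P_1\oti\dots\oti\ell P_d$. Its set-valued models are the algebras over $P_1\otimes\dots\otimes P_d$. Lemma \ref{lem:sketch}(2) and (O3) now give a criterion.

\begin{coro}\label{cor:crit}
Suppose that $\prod P_i^\otimes$ is aspherical and $\bigotimes P_i$ is $\Sigma$-free. Then $\prod P_i^\otimes\to(\bigotimes P_i)^\otimes$ is a Morita equivalence, and $\theta$ is an equivalence.
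\end{coro}

\section{Arboreal operads}

\subsection{Tensor products of trees}

\begin{prop}\label{prop:trees}
Let $T_1,\dots,T_d$ be trees. The sketch $\prod T_i^\otimes$ is aspherical. The operad $\bigotimes T_i$ is $\Sigma$-free and has at most one operation with given inputs and output.
\end{prop}

\begin{proof}
Give $E=\prod E(T_i)$ the product order. For $c\in E$ and an edge $e$ of $T_i$, let $c[e]$ be $c$ with its $i$-th entry replaced by $e$. Two distinct inputs of a generating operation of $\bigotimes T_i$ have no common lower bound in $E$, and this property passes to composites. So the inputs of any operation have distinct colours, and the operad is $\Sigma$-free.

Let $\Gamma_i$ be the poset of edges and vertices of $T_i$, with an arrow from each vertex to each adjacent edge. It is a sketch, with the edges as colours and the cones $(v\to e)_{e\in\inp(v)}$. Sending a vertex to the tuple of its inputs defines a map $\Gamma_i\to T_i^\otimes$, which induces an equivalence on set-valued models. We will show that $\Gamma=\prod\Gamma_i$ is aspherical. This suffices: by the case $d=1$ and Lemma \ref{lem:sketch}, the map $\Gamma\to\prod T_i^\otimes$ is then a Morita equivalence.

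\smallskip\noindent\emph{Step 1: a candidate for the free model.}
Let $B$ be a finite set with colours $c(b)\in E$. Let $M(c)$ be the set of subsets of $\{b\mid c(b)\le c\}$. If $v$ is a vertex of $T_i$ with output $c_i$, let it act by taking unions,
$$v\colon\prod_{e\in\inp(v)}M(c[e])\longrightarrow M(c).$$
These operations interchange, so $M$ is an algebra over $\bigotimes T_i$. Let $F\subseteq M$ be the subalgebra generated by the elements $\{b\}\in M(c(b))$, which we call the generators.

Say that $m\in M(c)$ is \emph{$i$-split} if $c_i$ is the output of a vertex $v$ and $c(b)_i\ne c_i$ for all $b\in m$. The operation $v$ is a bijection onto the $i$-split elements. Its inverse sends $m$ to the family of \emph{pieces} $m_e=\{b\in m\mid c(b)_i\le e\}$. If $m$ is also $j$-split, with $j\ne i$, then so are its pieces.

We claim that the pieces of an $i$-split $m\in F(c)$ lie in $F$, and argue by induction on $c$. A generator is not split, so $m=w((m_f)_f)$ for a vertex $w$ of some $T_j$ and elements $m_f\in F(c[f])$. If $j=i$ we are done. Otherwise each $m_f$ is $i$-split, its pieces $(m_f)_e$ lie in $F$ by induction, and $m_e=w(((m_f)_e)_f)$ lies in $F$.

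For $m\in F(c)$ let $I(m)$ be the set of $i$ for which $m$ is $i$-split. It is empty exactly when $m$ is a generator.

\smallskip\noindent\emph{Step 2: its category of elements.}
Regard $F$ as a model of $\Gamma$. Let $\gamma\in\Gamma$, let $I$ be the set of $i$ for which $\gamma_i$ is a vertex, and let $c\in E$ be obtained by replacing these vertices by their outputs. By Step 1, the map $F(\gamma)\to F(c)$ is a bijection onto $\{m\mid I\subseteq I(m)\}$. Hence the category of elements $\el(F)$ is a finite poset whose elements are the triples
$$(c,m,I),\qquad m\in F(c),\quad I\subseteq I(m).$$
We call the targets of the arrows out of a triple its \emph{faces}. A face of $(c,m,I)$ either has strictly smaller colour, or is $(c,m,I')$ with $I'\subseteq I$.

Apart from the generators $(c(b),\{b\},\emptyset)$, the triples fall into pairs
$$\sigma=(c,m,I),\qquad\sigma^+=(c,m,I\cup\{i\}),\qquad i=\min I(m)\notin I.$$
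List the pairs according to a linear extension of the order on $c$ and, for fixed $c$, by increasing $|I|$. Fix a pair, and let $\cE$ consist of the generators and the members of earlier pairs. Then $\cE$ is closed under faces, and it contains all faces of $\sigma^+$ except $\sigma^+$ and $\sigma$.

\smallskip\noindent\emph{Step 3: the universal property.}
For a model $A\colon\Gamma\to\cS$ we have $\Map(F,A)\simeq\lim_{\el(F)}A$. We show that adding the pair to $\cE$ does not change the limit of $A$. The only element of $\cE\cup\{\sigma^+\}$ with an arrow to $\sigma$ is $\sigma^+$. So the inclusion $\cE\cup\{\sigma^+\}\subset\cE\cup\{\sigma^+,\sigma\}$ is initial. It remains to see that $A(\sigma^+)$ is the limit of $A$ over the faces of $\sigma^+$ which lie in $\cE$.

Let $v$ be the vertex of $T_i$ with output $c_i$. The poset of all faces of $\sigma^+$ is a product $V\times V'$. Here $V=\{v,\out(v)\}\cup\inp(v)$, and $V'$ accounts for the other directions and has an initial element $o$. The faces in $\cE$ are all pairs other than $(v,o)$ and $(\out(v),o)$. Among them, the subposet
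$$D=\big(\{v\}\times(V'\smallsetminus\{o\})\big)\cup\big(\inp(v)\times V'\big)$$
is initial: the elements of $D$ mapping to $(\out(v),y)$ have the terminal element $(v,y)$. Since $A(v,y)\simeq\prod_{e\in\inp(v)}A(e,y)$, the functor $A|_D$ is right Kan extended from $\inp(v)\times V'$. Its limit is therefore $\prod_eA(e,o)\simeq A(v,o)=A(\sigma^+)$, as required.

By induction on the list, restriction to the generators is an equivalence $\Map(F,A)\simeq\prod_bA(c(b))$. So $F$ is the free model on $B$, and $\Gamma$ is aspherical.

Finally, an operation of $\bigotimes T_i$ is determined by its value on distinct generators $b_1,\dots,b_n$ of a free algebra. That value is the set $\{b_1,\dots,b_n\}$, which proves the last assertion.
\end{proof}

\noindent Let $\cT\subset\Op$ be the full subcategory of operads isomorphic to a finite tensor product of trees. It is essentially small, contains $\Omega$, and is closed under $\otimes$. By Corollary \ref{cor:crit} and Lemma \ref{lem:sketch}(1), the sketch $\prod P_i^\otimes$ is aspherical for all $P_1,\dots,P_d\in\cT$.

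\subsection{Lax colimits}

\begin{construction}
Let $K$ be a small category and $P\colon K\to\Op$ a functor. The colours of the \emph{lax colimit} $\int_KP$ are the pairs $(k,c)$, with $c$ a colour of $P_k$. An operation $(k_1,c_1),\dots,(k_n,c_n)\to(k,c)$ consists of arrows $f_j\colon k_j\to k$ and an element of $P_k(f_1c_1,\dots,f_nc_n;c)$. The unary operations $(f,\id)\colon(k,c)\to(k',fc)$ are the \emph{structure arrows}.

For a diagram of relative operads, we mark $\int_KP$ by the subcategory generated by the isomorphisms, the structure arrows and the marked operations of the $P_k$.
\end{construction}

\noindent If all $P_k$ are $\Sigma$-free, then so is $\int_KP$. Every operation is an operation of some $P_k$ precomposed with structure arrows. It follows that a map $\int_KP\to Q$ amounts to maps $\varphi_k\colon P_k\to Q$ and natural transformations $\varphi_k\Rightarrow\varphi_{k'}P_f$, functorial in $f\colon k\to k'$. Left $2$-adjoints preserve this universal property, so
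\begin{equation}\label{eq:fubini}
\textstyle\int_KP\ \otimes\ \int_{K'}P'\ \cong\ \int_{K\times K'}P_k\otimes P'_{k'}.
\end{equation}

\noindent For a diagram of sketches $k\mapsto J_k$, we make the Grothendieck construction into a sketch by taking the colours and cones of its fibres.

\begin{lemma}\label{lem:groth}
The Grothendieck construction $\cG$ of a diagram of aspherical sketches is aspherical.
\end{lemma}

\begin{proof}
Let $B$ be a finite set with colours $(k_b,c_b)$. Put $B_k=\bigsqcup_bK(k_b,k)$, and give $(b,f)\in B_k$ the colour $fc_b$. The free model $F_k$ of $J_k$ on $B_k$ is set-valued. The maps $B_k\to B_{k'}$ assemble the $F_k$ into a set-valued model $F$ of $\cG$, and $\el(F)$ is the Grothendieck construction of $k\mapsto\el(F_k)$. We show that $F$ is free on $B$.

By \cite[Theorem 1.1]{GHN}, the Grothendieck construction of a functor $k\mapsto\cE_k$ is naturally the colimit of the $\infty$-categories $\cE_k\times K_{k'/}$, taken over the twisted arrows $f\colon k\to k'$. Each $K_{k'/}$ has an initial object. Hence, for a model $A$ of $\cG$ with restrictions $A_k$ to the fibres,
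$$\Map(F,A)\simeq\lim_{\el(F)}A\simeq\lim_{f\colon k\to k'}\ \lim_{\el(F_k)}f^*A_{k'}\simeq\lim_{f\colon k\to k'}\Map(F_k,f^*A_{k'}).$$
As $F_k$ is free, restriction along $B_k\to\el(F_k)$ is an equivalence on each term. Now apply the same formula to the diagram of sets $k\mapsto B_k$, whose Grothendieck construction is $\bigsqcup_bK_{k_b/}$. It identifies the right hand side with the limit of $A$ over $\bigsqcup_bK_{k_b/}$, which is $\prod_bA(k_b,c_b)$.
\end{proof}

\noindent For $P\colon K\to\Op$, let $\cG(P)$ be the Grothendieck construction of $k\mapsto P_k^\otimes$. There is a map of sketches
$$\textstyle\cG(P)\longrightarrow(\int_KP)^\otimes,\qquad(k;c_1,\dots,c_n)\longmapsto((k,c_1),\dots,(k,c_n)).$$

\begin{prop}\label{prop:lax}
Let $P$ be a diagram of $\Sigma$-free relative operads. Then the map above is a Morita equivalence, and there is a natural equivalence $\colim_KLP_k\simeq L\int_KP$.
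\end{prop}

\begin{proof}
The source is aspherical by Lemma \ref{lem:groth}, and the target because $\int_KP$ is $\Sigma$-free. Their set-valued models agree by the universal property of $\int_KP$. So Lemma \ref{lem:sketch}(2) gives the first assertion.

The composite $\cG(P)\to(L\int_KP)^\otimes$ lies over $\Fin$ and inverts the arrows which are cocartesian over $K$. Inverting these arrows in $\cG(P)$ yields $\colim_KP_k^\otimes$ \cite[3.3.4.3]{HTT}. So we obtain a cocone of $\infty$-operads $\ell P_k\to L\int_KP$. It inverts the marked operations, and hence induces a map $\colim_KLP_k\to L\int_KP$, essentially surjective on colours. By the first assertion, the algebras in $\cS$ over either side are the models of $\cG(P)$ which invert the cocartesian arrows and the marked operations of the $P_k$. We conclude by (O3).
\end{proof}

\begin{deff}\label{def:arb}
An operad is \emph{arboreal} if it is a retract of $\int_KP$ for some small category $K$ and some functor $P\colon K\to\cT$. A relative operad is arboreal if its underlying operad is.
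\end{deff}

\noindent Every category $K=\int_K\eta$ is arboreal, and so is every coproduct of objects of $\cT$.

\begin{theorem}\label{thm:arb}
Arboreal operads are $\Sigma$-free and closed under $\otimes$. If $P_1,\dots,P_d$ are arboreal, then
$$\theta\colon\ell P_1\oti\dots\oti\ell P_d\longrightarrow\ell(P_1\otimes\dots\otimes P_d)$$
is an equivalence.
\end{theorem}

\begin{proof}
The first sentence follows from Proposition \ref{prop:trees} and \eqref{eq:fubini}. Since $\theta$ is natural, we may assume that $P_i=\int_{K_i}P^i$ with $P^i\colon K_i\to\cT$. By Proposition \ref{prop:lax} and Lemma \ref{lem:sketch}(1), the sketch $\prod P_i^\otimes$ is Morita equivalent to $\prod\cG(P^i)$. This is the Grothendieck construction, over $\prod K_i$, of the aspherical sketches $\prod_i(P^i_{k_i})^\otimes$. It is aspherical by Lemma \ref{lem:groth}, and Corollary \ref{cor:crit} applies.
\end{proof}

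\section{The monoidal delocalization theorem}

\subsection{The operad of elements}

\noindent Let $X$ be a dendroidal set, and consider the lax colimit of all trees over $X$,
$$\textstyle D(X)=\int_{(T,\alpha)\in\Omega/X}T.$$
Its colours are the triples $(T,\alpha,e)$, with $\alpha\colon T\to X$ and $e$ an edge of $T$. An operation from $(T_j,\alpha_j,e_j)_{j=1}^n$ to $(T,\alpha,e)$ is a family of maps $f_j\colon T_j\to T$ over $X$ such that $T(f_1e_1,\dots,f_ne_n;e)\neq\emptyset$.

\begin{deff}
The \emph{operad of elements} $\El(X)$ is the full suboperad of $D(X)$ on the colours $(T,\alpha,r_T)$. We mark the root preserving maps.
\end{deff}

\noindent This is the operad $(\Omega/X)^\otimes$ of \cite[\S3.1]{Pr}, where its operations are called wide and independent maps. We have taken as the definition the characterization given there in terms of operations of the target tree. The maximal subtrees in the next proof also appear in the proof of Pratali's theorem.

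\begin{prop}\label{prop:el}
The inclusion $\iota\colon\El(X)\to D(X)$ has a retraction and is a local equivalence. Hence $\El(X)$ is arboreal, and $L\El(X)\simeq\cO X$ naturally in $X$.
\end{prop}

\begin{proof}
For an edge $e$ of $T$, let $T^\uparrow_e$ be the largest subtree with root $e$. It contains every operation of $T$ whose output is $\le e$. Put $r(T,\alpha,e)=(T^\uparrow_e,\alpha|_{T^\uparrow_e},e)$. For an operation $(f_j)$ as above we have $f_je_j\le e$. Maps of trees preserve the order on edges, so $f_j$ restricts to a map $(T_j)^\uparrow_{e_j}\to T^\uparrow_e$. These restrictions form an operation of $\El(X)$. Thus $r$ is a map of operads, and $r\iota=\id$.

The structure arrows of the inclusions $T^\uparrow_e\to T$ form a natural transformation $\varepsilon\colon\iota r\Rightarrow\id$. Both $\iota$ and $r$ preserve the markings, and $\varepsilon$ is marked. So $L\iota$ is an equivalence. By Proposition \ref{prop:lax}, $LD(X)\simeq\colim_{\Omega/X}\ell T=\cO X$.
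\end{proof}

\noindent When $X=N_dP$ for an operad $P$, the maps $\alpha\colon T\to P$ form a cocone and induce a map $D(X)\to P$. Its restriction is the \emph{root functor}
$$\rho\colon\El(N_dP)\longrightarrow P,\qquad(T,\alpha)\longmapsto\alpha(r_T).$$
By (O2) and Proposition \ref{prop:el}, it exhibits $\ell P$ as the localization of $\El(N_dP)$ at the root preserving maps. This holds whether or not $P$ is $\Sigma$-free.

\subsection{Tensor products}

\noindent Let $\RelOp^{\mathrm{ar}}\subset\RelOp$ be the full symmetric monoidal subcategory of arboreal relative operads.

\begin{theorem}\label{thm:main}
The functor $L\colon\RelOp^{\mathrm{ar}}\to\Opi$ is symmetric monoidal. It exhibits $(\Opi,\oti)$ as the symmetric monoidal localization of $(\RelOp^{\mathrm{ar}},\otimes)$ at the local equivalences. In particular, for all dendroidal sets $X_1,\dots,X_d$,
$$L\big(\El(X_1)\otimes\dots\otimes\El(X_d)\big)\simeq\cO X_1\oti\dots\oti\cO X_d.$$
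\end{theorem}

\begin{proof}
The functor $L$ is lax symmetric monoidal, and Theorem \ref{thm:arb} shows that its structure maps are equivalences on $\RelOp^{\mathrm{ar}}$. Together with Proposition \ref{prop:el}, this gives the displayed formula. It also shows that local equivalences between arboreal objects are stable under $\otimes$.

For a relative operad $P$, let $QP$ be the operad $\El(N_dP)$ with the larger marking pulled back from $P$ along $\rho$. The root functor is a natural map $QP\to P$, and we claim that it is a local equivalence. Inverting the root preserving maps of $QP$ gives $\ell P$. Moreover, every marked $w\colon a\to b$ in $P$ is the image of a marked operation of $QP$, namely the leaf inclusion $(\eta,a)\to([1],w)$. So inverting the remaining marked operations gives $LP$.

Thus $Q$ is inverse to the inclusion $\RelOp^{\mathrm{ar}}\subset\RelOp$ up to natural local equivalences. By (R1), $L$ exhibits $\Opi$ as the localization of $\RelOp^{\mathrm{ar}}$. The symmetric monoidal statement follows from \cite[4.1.7.4]{HA}.
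\end{proof}

\begin{rmk}
The operad $\bigotimes\El(X_i)$ is explicit. The maps $\iota$, $r$ and $\varepsilon$ can be tensored, and $\varepsilon$ is the identity on the image of $\iota$. So $\bigotimes\El(X_i)$ is a full suboperad of $\bigotimes D(X_i)$, which is computed by \eqref{eq:fubini}. Its colours are the objects $\tau=(T_i\to X_i)_i$ of $\prod\Omega/X_i$. By Proposition \ref{prop:trees}, an operation $\tau^1,\dots,\tau^n\to\tau$ is just a family of maps $\tau^j\to\tau$ satisfying one condition: the images of the $n$ tuples of roots are the inputs of an operation of $\bigotimes T_i$ with output $(r_{T_i})_i$.
\end{rmk}

\begin{example}
The associative operad satisfies $\mathsf{Ass}\otimes\mathsf{Ass}\cong\mathsf{Com}$. In contrast, the $d$-th tensor power of the discrete operad $\El(N_d\mathsf{Ass})$ localizes to $\mathbb E_d$, by Theorem \ref{thm:main} and the additivity theorem \cite[5.1.2.2]{HA}. For the operad with two constants from the introduction, the tensor square of the operad of elements has at most one constant of each colour. The circle appears on localizing.
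\end{example}

\subsection{Operads of algebras}

\noindent Fix an uncountable regular cardinal $\kappa$, and call a relative operad \emph{$\kappa$-small} if it has fewer than $\kappa$ operations. We say that $R$ is \emph{rectifying} if
$$\nu\colon|\mathsf H(P,R)|\longrightarrow\Map(LP,LR)$$
is an equivalence for every $\kappa$-small arboreal $P$. We build rectifying objects by attaching cells with \emph{lax pushouts}, that is, lax colimits of spans. For $\Sigma$-free relative operads, $L$ takes lax pushouts to pushouts, by Proposition \ref{prop:lax}.

\begin{lemma}\label{lem:strict}
Let $Z$ be a $\Sigma$-free relative operad and $s\colon LZ\to\cY$ a map in $\Opi$. There are a $\Sigma$-free relative operad $R$, a map $g\colon Z\to R$ and an equivalence $LR\simeq\cY$ identifying $Lg$ with $s$.
\end{lemma}

\begin{proof}
By (R1), $s$ is represented by a zigzag starting at $Z$ whose backward arrows are local equivalences. Using $Q$, we may take all its terms to be $\Sigma$-free. Consider a span $A'\leftarrow A\to A''$ whose left leg is a local equivalence, with lax pushout $C$. Then $A''\to C$ is a local equivalence, and the cospan $A'\to C\leftarrow A''$ represents the same map as the span. After finitely many such replacements, the zigzag is a single cospan.
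\end{proof}

\begin{prop}\label{prop:rect}
Every $\infty$-operad is equivalent to $LR$ for a rectifying $\Sigma$-free relative operad $R$.
\end{prop}

\begin{proof}
Let $R$ be any $\Sigma$-free relative operad. Let $P$ range over representatives of the isomorphism classes of $\kappa$-small arboreal relative operads, and put $H_P=\mathsf H(P,R)$. We first factor $\nu$ as
$$|H_P|\longrightarrow|H'_P|\xrightarrow{\ \sim\ }\Map(LP,LR),$$
where the first map comes from a functor $H_P\to H'_P$. To do so, represent $\nu$ by a map from the nerve $NH_P$ to a Kan complex $M$. Then let $H'_P$ be the Grothendieck construction of the span $H_P\leftarrow\Delta/NH_P\to\Delta/M$, whose left leg is the last vertex functor.

Let $Z$ be the lax pushout of
$$\textstyle R\longleftarrow\bigsqcup_PH_P^\sharp\otimes P\longrightarrow\bigsqcup_P(H'_P)^\sharp\otimes P.$$
By Theorem \ref{thm:main}, $L((H'_P)^\sharp\otimes P)\simeq\Map(LP,LR)\oti LP$. The evaluation map from this $\infty$-operad to $LR$ restricts to $L$ of the strict evaluation map $H_P^\sharp\otimes P\to R$. Since $LZ$ is the pushout, we obtain a retraction $s\colon LZ\to LR$. Lemma \ref{lem:strict} realizes $s$ by a map $Z\to R^+$, and the composite $R\to R^+$ is then a local equivalence. The map $(H'_P)^\sharp\otimes P\to Z\to R^+$ is a functor $H'_P\to\mathsf H(P,R^+)$ with two properties.
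\begin{enumerate}[label=(\alph*)]
\item The composite $|H'_P|\to|\mathsf H(P,R^+)|\to\Map(LP,LR^+)$ is an equivalence, by the choice of $s$.
\item The composite $|H_P|\to|H'_P|\to|\mathsf H(P,R^+)|$ is homotopic to the map induced by $R\to R^+$. Indeed, the structure arrows of $Z$ join the two functors by a span of natural transformations.
\end{enumerate}

Now start from a $\Sigma$-free model $R_0$ of the given $\infty$-operad. Put $R_{\alpha+1}=R_\alpha^+$, and take colimits at limit ordinals. Filtered colimits preserve $\Sigma$-freeness and commute with $L$, so all $R_0\to R_\alpha$ are local equivalences. For $\kappa$-small $P$ we have $\mathsf H(P,R_\kappa)=\colim_{\alpha<\kappa}\mathsf H(P,R_\alpha)$. By (a), $\nu$ is surjective on $\pi_0$ at stage $\alpha+1$. By (a) and (b), it is also surjective there on all $\pi_n$ at base points coming from stage $\alpha$. By (b), classes identified by $\nu$ at stage $\alpha$ become equal at stage $\alpha+1$. So $R_\kappa$ is rectifying.
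\end{proof}

\begin{theorem}\label{thm:closed}
Let $R$ be rectifying and let $P$ be $\kappa$-small and arboreal. Then the canonical map
$$\varphi\colon L[P,R]\longrightarrow\Alg_{LP}(LR)$$
is an equivalence of $\infty$-operads.
\end{theorem}

\begin{proof}
The map $\varphi$ is adjoint to $L[P,R]\oti LP\to L([P,R]\otimes P)\to LR$. For a tree $T$, consider the composite
$$|\mathsf H(T,[P,R])|\xrightarrow{\ \nu\ }\Map(\ell T,L[P,R])\xrightarrow{\ \varphi\ }\Map(\ell T\oti LP,LR).$$
We have $\mathsf H(T,[P,R])=\mathsf H(T\otimes P,R)$, and $\ell T\oti LP\simeq L(T\otimes P)$ by Theorem \ref{thm:main}. Under these identifications the composite is the map $\nu$ for $T\otimes P$ and $R$, since both come from the same evaluation map. As $T\otimes P$ is $\kappa$-small and arboreal, the composite is an equivalence.

So $\delta\varphi\circ\nu$ is an equivalence of dendroidal spaces. Apply $\cO$. By (R2), $\cO\nu$ is an equivalence, and hence so is $\cO\delta\varphi\simeq\varphi$.
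\end{proof}

\noindent Take $P=\El(X)$. The colours of $[P,R]$ are then the $\El(X)$-algebras in $R$ which send root preserving maps to marked operations, that is, the locally constant ones. Proposition \ref{prop:rect} and Theorem \ref{thm:closed} give part (3) of Theorem \ref{A}.

\section{Monoidal model structures}

\subsection{Simplicial objects in operads}

\noindent The category $\sOp=\Fun(\Delta^\op,\Op)$ is locally presentable. It is closed symmetric monoidal under the degreewise tensor product. For a simplicial set $K$ put $(K\cdot X)_n=\bigsqcup_{K_n}X_n$, so that $K\cdot X=(K\cdot\eta)\otimes X$. We regard operads as constant simplicial objects. For an operad $T$, the simplicial mapping space is $\Map(T,Y)_n=\Op(T,Y_n)$. Define
$$\Lambda\colon\sOp\longrightarrow\Opi,\qquad\Lambda X=\colim_{[n]\in\Delta^\op}\ell X_n.$$
By (O2) we have $\Lambda X\simeq\cO(N_dX)$, where $N_dX$ is the dendroidal space $T\mapsto\Map(T,X)$. Since $\Delta^\op$ is sifted and $\oti$ preserves colimits in each variable, $\Lambda$ is lax symmetric monoidal. Its structure maps are the colimits of the degreewise maps $\theta$.

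\begin{theorem}\label{thm:model}
There is a left proper, combinatorial, simplicial model structure on $\sOp$ with the following properties.
\begin{enumerate}
\item The weak equivalences are the maps inverted by $\Lambda$. The cofibrations are generated by the maps $\partial\Delta^n\cdot T\to\Delta^n\cdot T$, for $T\in\cT$ and $n\ge0$.
\item An object $Y$ is fibrant if and only if, for all $T\in\cT$, the simplicial set $\Map(T,Y)$ is a Kan complex and maps by an equivalence to $\Map(\ell T,\Lambda Y)$.
\item It is a symmetric monoidal model category, and $\Lambda$ identifies its underlying symmetric monoidal $\infty$-category with $(\Opi,\oti)$.
\item The functor $N_d$ is a right Quillen equivalence to simplicial presheaves on $\Omega$, with the complete Segal localization of the projective model structure.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the projective structure.}
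Let $N$ be the functor from $\sOp$ to simplicial presheaves on $\cT$ given by $NY(T)=\Map(T,Y)$. It has a left adjoint $h$, which sends $K\times y(T)$ to $K\cdot T$, where $y$ is the Yoneda embedding.

Every $T\in\cT$ is finitely presented. It is also connected, since each colour is linked by operations to the tuple of roots. So $N$ preserves filtered colimits and coproducts. As $\cT$ is full, $N(K\cdot T)=K\times y(T)$. For an inclusion of simplicial sets $K\subseteq K'$, a pushout $Y\sqcup_{K\cdot T}K'\cdot T$ is given in degree $n$ by
$$\textstyle Y_n\sqcup\bigsqcup_{K'_n\smallsetminus K_n}T.$$
Hence $N$ preserves these pushouts too.

In particular, $N$ takes relative cell complexes on the maps $\Lambda^n_k\cdot T\to\Delta^n\cdot T$ to projective trivial cofibrations. The projective model structure therefore transfers along $N$ \cite[11.3.2]{Hi}. We call the result projective as well; its generating cofibrations are those in (1). It is left proper, because $N$ preserves cofibrations and pushouts along them. The unit $A\to NhA$ is an isomorphism for every cell complex $A$, and $N$ creates weak equivalences. So $(h,N)$ is a Quillen equivalence, and $N$ identifies the underlying $\infty$-category with $\PSh(\cT)$.

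For inclusions of simplicial sets $i,i'$ and $S,T\in\cT$, the pushout-product is
$$(i\cdot S)\mathbin{\square}(i'\cdot T)\cong(i\mathbin{\square}i')\cdot(S\otimes T),$$
and $S\otimes T$ lies in $\cT$. The unit $\eta$ is cofibrant. So the projective structure is symmetric monoidal. It is simplicial, because $K\mapsto K\cdot\eta$ is a monoidal left Quillen functor.

\smallskip\noindent\emph{Step 2: localization.}
Let $j\colon\Omega\to\cT$ be the inclusion. Then $\Lambda\simeq\cO j^*N$. The functor $\cO j^*\colon\PSh(\cT)\to\Opi$ has the right adjoint $j_*\delta$, which is fully faithful because $j$ and $\delta$ are. So it is the localization at a small set of maps \cite[5.5.4.16]{HTT}. The corresponding left Bousfield localization of the projective structure exists, and is left proper, combinatorial and simplicial \cite[A.3.7.3]{HTT}. It satisfies (1), and $\Lambda$ identifies its underlying $\infty$-category with $\Opi$. Its fibrant objects are the projectively fibrant $Y$ with $NY\simeq j_*\delta\Lambda Y$. This is (2), since $\cO j^*y(T)=\cO N_dT\simeq\ell T$.

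\smallskip\noindent\emph{Step 3: the pushout-product axiom.}
A cofibrant object is, in each degree, a retract of a coproduct of objects of $\cT$, and so is degreewise arboreal. By Theorem \ref{thm:arb},
\begin{equation}\label{eq:mon}
\Lambda X\oti\Lambda X'\xrightarrow{\ \sim\ }\Lambda(X\otimes X')\qquad\text{for cofibrant }X,X'.
\end{equation}
From now on, trivial cofibrations and fibrations refer to the localized structure. Let $i\colon A\to B$ be a generating cofibration, so that $A$ and $B$ are cofibrant. Let $g$ be a trivial cofibration between cofibrant objects. By Step 1 and \eqref{eq:mon}, $g\otimes A$ and $g\otimes B$ are trivial cofibrations. So $g\mathbin{\square}i$ is one as well, by two-out-of-three.

Now let $g$ be any trivial cofibration, and $p$ a fibration. The pullback-hom $q$ of $i$ and $p$ is a projective fibration, by Step 1. Choose a projective cofibrant approximation $\tilde g$ of $g$ which is a cofibration. By the previous paragraph, $q$ has the right lifting property against $\tilde g$. The projective structure is left proper, so $q$ also has it against $g$ \cite[13.2.1]{Hi}. Hence $g\mathbin{\square}i$ lifts against every fibration and is a trivial cofibration. This extends from generating cofibrations $i$ to all cofibrations, and proves the axiom.

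The underlying symmetric monoidal $\infty$-category is the localization of the category of cofibrant objects \cite[4.1.7.6]{HA}. By \eqref{eq:mon} and Step 2, $\Lambda$ is a symmetric monoidal equivalence from it to $\Opi$. This proves (3).

\smallskip\noindent\emph{Step 4: the dendroidal nerve.}
Since $\Omega\subset\cT$, the left adjoint $h'$ of $N_d$ is left Quillen for the projective structures. As in Step 1, the unit $A\to N_dh'A$ is an isomorphism for cofibrant $A$, so $\Lambda h'A\simeq\cO A$. Thus $h'$ preserves local weak equivalences between cofibrant objects, and is left Quillen for the localized structures. As $N_d$ creates their weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

\begin{coro}
If $X\in\sOp$ is cofibrant and $Y\in\sOp$ is fibrant, then the strict internal hom $[X,Y]$ is fibrant and $\Lambda[X,Y]\simeq\Alg_{\Lambda X}(\Lambda Y)$.
\end{coro}

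\begin{proof}
The functor $[X,-]$ is right Quillen, and its left adjoint presents $-\oti\Lambda X$.
\end{proof}

\begin{rmk}
Simplicially enriched operads are the objects of $\sOp$ with a constant set of colours, and on them $\otimes$ is the classical tensor product. For such an $X$, the nerve $N_dX$ is a dendroidal Segal space with the given spaces of operations, so $\Lambda X$ is the usual associated $\infty$-operad. The example from the introduction is avoided because $\eta\to C_0$, where $C_0$ is the nullary corolla, is not a cofibration. Two constants with a common colour are replaced by two constants whose colours are joined by a path.
\end{rmk}

\subsection{An obstruction for relative operads}

\noindent It is well known that Thomason's model structure on $\Cat$ is not cartesian. We show that no other choice of cofibrations helps, for categories or for operads.

\begin{theorem}\label{thm:nogo}
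There is no model structure on $\RelOp$ whose weak equivalences are the local equivalences and for which $\otimes$ satisfies the pushout-product axiom. The same holds for relative categories, and for $\Cat$ with the weak homotopy equivalences, under the cartesian product.
\end{theorem}

\begin{proof}
Suppose that there is one. An operad which maps to a category is a category. Relative categories are closed under colimits in $\RelOp$, and on them $\otimes$ is the cartesian product. The argument below takes place among them, so it covers the second case; the third follows by ignoring the markings.

A cofibrant replacement of $\eta$ is a nonempty category, so it has $\eta$ as a retract. Thus $\eta$ is cofibrant, and trivial fibrations are surjective on objects. Factor the local equivalence $\{0\}\to[1]^\sharp$ as a trivial cofibration $j\colon\eta\to I$ followed by a trivial fibration. Let $x$ be the object picked out by $j$, and let $S$ be the set of objects of $I$ having arrows both to and from $x$. All of $S$ lies over $0$, so some object is not in $S$. Since $I$ is connected, some arrow joins an object of $S$ to an object $a\notin S$. Hence there is an arrow $x\to a$ and none back, or the reverse. The two cases are dual, and we treat the first.

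Define $I\to[1]$ by sending an object to $0$ exactly when it has an arrow to $x$. Together with the arrow $x\to a$, this exhibits $\{0\}\to[1]$ as a retract of $j$ in $\Cat$. So the inclusion of posets
$$u\colon U=[1]^3\smallsetminus\{111\}\longrightarrow[1]^3,$$
which is the threefold pushout-product of $\{0\}\to[1]$, is a retract of $j\mathbin{\square}j\mathbin{\square}j$ in $\Cat$. The latter is a trivial cofibration. Its pushouts along maps to maximally marked categories are local equivalences, hence weak homotopy equivalences of underlying categories. Therefore every pushout of $u$ in $\Cat$ is a weak homotopy equivalence.

Let $C$ be the poset obtained from $U$ by adding an element $z$, which lies below the six elements of $U\smallsetminus\{000\}$ and is incomparable with $000$. These six elements form a hexagon, on which $z$ and $000$ are two cone points. So $|C|\simeq S^2$. The pushout of $u$ along $U\subset C$ adds one object $t$, and the set of arrows $c\to t$ is $\pi_0\{p\in U\mid p\ge c\}$. This is a point for every $c$, including $z$. So $t$ is terminal and the pushout is contractible, a contradiction.
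\end{proof}

\begin{thebibliography}{ACP2}

\bibitem[ACP1]{ACP1} K. Arakawa, V. Carmona and F. Pratali, \emph{Relative operads model $\infty$-operads}, arXiv:2512.16374.

\bibitem[ACP2]{ACP2} K. Arakawa, V. Carmona and F. Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895.

\bibitem[BS]{BS} S. Barkan and J. Steinebrunner, \emph{Segalification and the Boardman--Vogt tensor product}, arXiv:2301.08650.

\bibitem[BK]{BK} C. Barwick and D. M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012).

\bibitem[BV]{BV} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[BD]{BD} M. Bremner and V. Dotsenko, \emph{Boardman--Vogt tensor products of absolutely free operads}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020).

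\bibitem[Br]{Br} K. S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in Algorithms and classification in combinatorial group theory, Springer, 1992.

\bibitem[CH]{CH} G. Caviglia and G. Horel, \emph{Rigidification of higher categorical structures}, Algebr. Geom. Topol. 16 (2016).

\bibitem[CM1]{CM1} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal sets as models for homotopy operads}, J. Topol. 4 (2011), and its erratum.

\bibitem[CM2]{CM2} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. 6 (2013).

\bibitem[FV]{FV} Z. Fiedorowicz and R. M. Vogt, \emph{An additivity theorem for the interchange of $E_n$ structures}, Adv. Math. 273 (2015).

\bibitem[GHN]{GHN} D. Gepner, R. Haugseng and T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem[HeM]{HeM} G. Heuts and I. Moerdijk, \emph{Simplicial and dendroidal homotopy theory}, Springer, 2022.

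\bibitem[HM]{HM} V. Hinich and I. Moerdijk, \emph{On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads}, J. Topol. 17 (2024); arXiv:2206.14033.

\bibitem[Hi]{Hi} P. S. Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.

\bibitem[Ho]{Ho} G. Horel, \emph{A model structure on internal categories in simplicial sets}, Theory Appl. Categ. 30 (2015).

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[NS]{NS} T. Nikolaus and S. Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Pr]{Pr} F. Pratali, \emph{The root functor}, arXiv preprint, 2025.

\bibitem[St]{St} D. Stevenson, \emph{Covariant model structures and simplicial localization}, North-West. Eur. J. Math. 3 (2017).

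\bibitem[Th]{Th} R. W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979).

\end{thebibliography}

\end{document}
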